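\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}

\begin{document}


\title[Bilinear Hilbert transforms]{A short proof of the boundedness of
bilinear Hilbert transforms along plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guo and Xiao that
the bilinear Hilbert transforms and maximal functions along a general class
of non-flat plane curves map $L^2(\R)\times L^2(\R)$ to $L^1(\R)$. The proof
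uses no stationary phase, $\sigma$-uniformity or wave packets, and it needs
only three derivatives of the curve.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Curvature governs the theory of singular integrals along curves, developed
by Stein, Wainger and others \cite{SW, CNSW}. The bilinear Hilbert transform
has no curvature, and Lacey and Thiele \cite{LT97, LT99} needed
time-frequency analysis to bound it. The two subjects meet in the operators
\begin{equation}\label{defH}
H_\Gamma(f,g)(x)=\mathrm{p.v.}\int_{-1}^{1}f(x-t)g(x-\gamma(t))\,
\frac{\mathrm{d}t}{t}
\end{equation}
and
\begin{equation*}
M_\Gamma(f,g)(x)=\sup_{0<\epsilon<1}\frac1\epsilon\int_0^\epsilon
|f(x-t)g(x-\gamma(t))|\dd t,
\end{equation*}
where $\Gamma(t)=(t,\gamma(t))$ is a plane curve and $f,g$ are Schwartz
functions on $\R$.

The first $L^2\times L^2\to L^1$ bound for such a transform is due to
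Li~\cite{Li2013}, who treated monomials by means of $\sigma$-uniformity.
Lie~\cite{Lie2015} treated a class of non-flat curves with a Gabor
decomposition. Guo and Xiao~\cite{GX} adapted Li's method and bounded both
$H_\Gamma$ and $M_\Gamma$ under explicit conditions on the rescalings of
$\gamma$. For other exponents see \cite{LiXiao, Lie2018, GL}.

The difficulty in all of these works is a decay estimate, at a single scale
$|t|\asymp2^{-j}$, for inputs of high frequency. It has to be uniform in the
slope $\gamma'(2^{-j})$, which tends to $0$ or $\infty$. The proof in
\cite{GX} starts from the stationary phase expansion of the multiplier and
then balances two different estimates according to the size of the slope.
One of them requires $\sigma$-uniformity and a second stationary phase
expansion.

Decay estimates of this kind go back to Bourgain~\cite{Bourgain}. Other
proofs and extensions are due to Christ~\cite{Christ}, Christ, Durcik and
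Roos~\cite{CDR}, Durcik and Roos~\cite{DR}, and Kosz, Mirek, Peluse, Wan and
Wright~\cite{KMPWW}; see \cite{GLZ, DFR} for recent applications. The most
direct earlier argument that we know is that of Hsu and Lin~\cite{HL}. It
bounds the operator by two norms of iterated multiplicative derivatives of
its multiplier, and estimates these by stationary phase and a variant of van
der Corput's lemma, for $C^4$ curves subject to a finiteness condition.

In this paper we reprove the theorems of \cite{GX} (see Section
\ref{statement}) without analysing the bilinear multiplier. At a single
scale the operator has the form
\[
T(f,g)(x)=\int f(x-at)\,g(x-bq(t))\,\rho(t)\dd t .
\]
We write $|T(f,g)|^2$ as an integral over pairs $(t,u)$ and take the two
increments $s=u-t$ and $v=q(u)-q(t)$ as coordinates. Then $f$ and $g$ enter
$\|T(f,g)\|_2^2$ only through
\[
A(x,s)=f(x)\overline{f(x-as)}\quad\text{and}\quad
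B(x,v)=g(x)\overline{g(x-bv)},
\]
whose $L^2$ norms in $x$ are at most $\|f\|_4^2$ and $\|g\|_4^2$, whatever
$a$ and $b$ are. After a Fourier transform in $x$, these two functions are
paired by a \emph{linear} oscillatory integral operator. The hypotheses of
\cite{GX} say that its phase is nondegenerate, so one integration by parts
gives the decay. The argument is the same for small and large slopes, and it
does not compare the frequencies of $f$ and $g$ with each other or with the
slope. The rest of the operator consists of two paraproducts, for which we
also give full proofs. Beyond elementary facts, we quote only Plancherel's
theorem, Schur's test and the Hardy--Littlewood maximal theorem.

Several ingredients are borrowed. Squaring and then estimating a bilinear
form in multiplicative derivatives is done on the frequency side in
\cite{Li2013, GX}, and over finite fields by Dong, Li and Sawin~\cite{DLS}.
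The closest model for our argument is the $L^4\times L^4\to L^2$ estimate of
Han, Lacey and Yang~\cite{HLY} for corners over finite fields; Section
\ref{main-estimates} can be read as a physical space counterpart of it.
Doubling or regrouping variables to reach an incidence problem or a linear
Radon transform is familiar from \cite{RSZ, GIT, Pham}. The $TT^*$ argument
in Lemma \ref{kernel} is H\"ormander's~\cite{Hormander}, and the passage to
$L^2\times L^2\to L^1$ through an $L^p$-improving bound is as in \cite{CDR}.

{\it Notations:} We put $e(y)=e^{2\pi iy}$ and
$\widehat f(\xi)=\int f(x)e(-x\xi)\dd x$, and call the support of
$\widehat f$ the spectrum of $f$. Fix an even $\theta\in C_0^\infty(\R)$
that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $k\in\Z$ let
$P_k$ be the operator with multiplier $\theta(2^{-k}\xi)$, and let
$D_k=P_k-P_{k-1}$. Thus $D_kf$ has spectrum in
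\[
S_k=\{\xi:2^{k-1}\le|\xi|\le2^{k+1}\}.
\]
We write $M$ for the uncentered Hardy--Littlewood maximal operator and
$\delta_yf=f-f(\cdot-y)$. For a kernel $K$ on $\R^2$, $\|K\|_{\op}$ is the
norm on $L^2(\R)$ of the corresponding integral operator. Constants implied
by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the curve and on the
fixed cutoff functions.

\section{Statement of theorems}\label{statement}

Let $\gamma$ be a real measurable function on $(-1,1)$ which, for some
$0<c_0<1/4$, is of class $C^3$ with $\gamma'\ne0$ on $0<|t|<4c_0$. Put
\[
Q_\epsilon(t)=\frac{\gamma(\epsilon t)}{\epsilon\gamma'(\epsilon)} .
\]
Suppose that there are constants $c_1,C_1>0$ such that, for
$0<|\epsilon|<c_0$ and $1/4\le|t|\le4$,
\begin{equation}\label{hyp1}
|Q_\epsilon^{(k)}(t)|\le C_1\quad(0\le k\le3),\qquad
|Q_\epsilon''(t)|\ge c_1 .
\end{equation}
Taking $t=1$ gives $|\epsilon\gamma''(\epsilon)/\gamma'(\epsilon)|\ge c_1$.
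Hence, as $\epsilon\to0^+$, either
$|\gamma'(\epsilon)|\lesssim\epsilon^{c_1}$ (\emph{Case I}) or
$|\gamma'(\epsilon)|\gtrsim\epsilon^{-c_1}$ (\emph{Case II}). Suppose also
that there is $c_2>0$ such that, for $0<\epsilon<c_0$ and $1/4\le|t|\le4$,
\begin{equation}\label{hyp2}
\begin{aligned}
|Q_\epsilon''(t)^2-Q_\epsilon'(t)Q_\epsilon'''(t)|&\ge c_2
&&\text{in Case I},\\
|2Q_\epsilon''(t)^2-Q_\epsilon'(t)Q_\epsilon'''(t)|&\ge c_2
&&\text{in Case II}.
\end{aligned}
\end{equation}
We denote by $\mathbf F_3(-1,1)$ the family of the curves $(t,\gamma(t))$
with these properties, together with their vertical translates. A vertical
translation of $\Gamma$ only translates $g$, so we ignore it from now on.

\begin{theorem}\label{main-theorem}
For every $\Gamma\in\mathbf F_3(-1,1)$ and all Schwartz functions $f,g$,
\[
\|H_\Gamma(f,g)\|_1\lesssim\|f\|_2\|g\|_2 .
\]
Consequently $H_\Gamma$ has a bounded extension
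$L^2(\R)\times L^2(\R)\to L^1(\R)$.
\end{theorem}

The same proof covers the maximal function.

\begin{theorem}\label{max-theorem}
For every $\Gamma\in\mathbf F_3(-1,1)$ and all $f,g\in L^2(\R)$,
\[
\|M_\Gamma(f,g)\|_1\lesssim\|f\|_2\|g\|_2 .
\]
\end{theorem}

\begin{remark}
(1) The family $\mathbf F(-1,1)$ of \cite{GX} is defined by \eqref{hyp1}
and \eqref{hyp2}, with bounds on $N\ge5$ derivatives in place of three, and
by a further lacunarity condition on $|2^{-j}\gamma'(2^{-j})|$. It is
therefore contained in $\mathbf F_3(-1,1)$, and the theorems above contain
Theorems 2.1 and 2.2 of \cite{GX}. The lacunarity that we need follows from
\eqref{hyp1}; see Lemma \ref{scales}.

(2) Our single-scale decay exponent, $1/80$, is smaller than the one in
\cite{GX}. Any positive exponent gives the theorems, and we have not
optimized it.
\end{remark}

\section{Preliminaries}\label{preliminaries}

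We first normalize the dyadic pieces of the curve. Throughout, $L$ is a
large integer depending only on $\gamma$. For $j>L$ define $l_j\in\Z$ and
$q_j$ by
\[
2^{-l_j}\le|\gamma(2^{-j})|<2^{1-l_j},\qquad
q_j(t)=2^{l_j}\gamma(2^{-j}t)\quad(1/4\le|t|\le4).
\]

\begin{lemma}\label{scales}
If $L$ is large, these definitions make sense and the following hold.
\begin{enumerate}[(i)]
\item The sequence $(l_j)_{j>L}$ is monotone and takes each value $O(1)$
times.
\item $|q_j^{(k)}|\lesssim1$ for $0\le k\le3$, and
$|q_j'|\asymp|q_j''|\asymp1$.
\item In Case I, $|(q_j''/q_j')'|\gtrsim1$ and $l_j-j\to+\infty$. In Case
II, $|(q_j''/q_j'^2)'|\gtrsim1$ and $l_j-j\to-\infty$.
\item For Schwartz functions $f,g$ and fixed $x$, the product
$f(x-t)g(x-\gamma(t))$ differs from a constant by $O(|t|^{1/C_1})$ as
$t\to0$. In particular, the principal value \eqref{defH} exists.
\end{enumerate}
\end{lemma}

\begin{proof}
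Let $|\epsilon|$ be small and $1/4\le|t|\le4$. Since
$Q_\epsilon'(t)Q_{\epsilon t}'(1/t)=1$, \eqref{hyp1} gives
$|Q_\epsilon'(t)|\asymp1$, that is,
$|\gamma'(\epsilon t)|\asymp|\gamma'(\epsilon)|$. The function $\gamma$ is
strictly monotone on each side of $0$, so it has no zero in some punctured
neighborhood of $0$. There
$\epsilon\gamma'(\epsilon)/\gamma(\epsilon)=1/Q_\epsilon(1)$ has modulus at
least $1/C_1$, and it has constant sign on each side of $0$. Thus $|\gamma|$
is monotone on each side, and $|\gamma(2^{-j-1})/\gamma(2^{-j})|$ is either
always at most $2^{-1/C_1}$ or always at least $2^{1/C_1}$. This proves (i).

For one of $\epsilon'=\epsilon/2$ and $\epsilon'=2\epsilon$, the number
$\gamma(\epsilon')$ lies between $0$ and $\gamma(\epsilon)$. By the mean
value theorem,
\[
|\gamma(\epsilon)|\ge|\gamma(\epsilon)-\gamma(\epsilon')|
\gtrsim|\epsilon\gamma'(\epsilon)|\gtrsim|\gamma(\epsilon)| .
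\]
Hence $2^{j-l_j}\asymp|\gamma'(2^{-j})|$, and $q_j$ is $Q_{2^{-j}}$ times a
constant of modulus $\asymp1$. Now (ii) and (iii) follow from \eqref{hyp1},
\eqref{hyp2} and the identities
\[
\Big(\frac{q''}{q'}\Big)'=\frac{q'q'''-q''^2}{q'^2},\qquad
\Big(\frac{q''}{q'^2}\Big)'=\frac{q'q'''-2q''^2}{q'^3}.
\]
It also follows that $|\gamma(\epsilon t)|\asymp|\gamma(\epsilon)|$,
including for $t<0$. So either $|\gamma(\epsilon)|\lesssim|\epsilon|^{1/C_1}$
for all small $|\epsilon|$, or $|\gamma(\epsilon)|\gtrsim|\epsilon|^{-1/C_1}$
for all small $|\epsilon|$. As $C_1\ge Q_\epsilon'(1)=1$, this gives (iv),
with the constant $f(x)g(x)$ or $0$ respectively.
\end{proof}

The next lemma is the classical paraproduct estimate of Coifman and
Meyer~\cite{CM}. We recall its usual proof by Carleson measures (see
\cite[Chapters II and IV]{Stein}), which allows the $n_k$ to be arbitrary.

\begin{lemma}\label{classical}
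For $k$ in a finite subset of $\Z$, let $w_k\in L^2$ have spectrum in $S_k$
and let $n_k\le k-3$ be an integer. Then
\[
\Big\|\sum_kw_k\,P_{n_k}g\Big\|_1\lesssim
\Big(\sum_k\|w_k\|_2^2\Big)^{1/2}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
The $k$th term has spectrum in $2^{k-2}\le|\xi|\le2^{k+2}$, so it is fixed
by $\widetilde D_k=P_{k+2}-P_{k-3}$. By duality and the Cauchy--Schwarz
inequality it suffices to show that, when $\|\phi\|_\infty\le1$,
\begin{equation}\label{carleson}
\sum_k\int|P_{n_k}g|^2\,|\widetilde D_k\phi|^2\dd x\lesssim\|g\|_2^2 .
\end{equation}
Let $\mu$ be the measure $|\widetilde D_k\phi(x)|^2\dd x$ on the pairs
$(x,k)$. For a bounded interval $J$, the set
$J^\sharp=\{(x,k):x\in J,\ 2^{-k}\le|J|\}$ satisfies
$\mu(J^\sharp)\lesssim|J|$. Indeed, Plancherel's theorem handles
$\phi1_{3J}$, while
$|\widetilde D_k(\phi1_{\R\setminus3J})|\lesssim(2^k|J|)^{-1}$ on $J$.

Since $n_k\le k$, we have $|P_{n_k}g(x)|\le C\,Mg(y)$ whenever
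$|x-y|\le2^{-k}$. So if $|P_{n_k}g(x)|>C\lambda$, then $(x,k)\in J^\sharp$
for a component $J$ of the open set $\{Mg>\lambda\}$. These pairs therefore
have $\mu$-measure $O(|\{Mg>\lambda\}|)$. Integration against
$\lambda\dd\lambda$ bounds the left side of \eqref{carleson} by
$O(\|Mg\|_2^2)$.
\end{proof}

We need a version in which the two frequency scales are unrelated. It is a
simple case of the uniform paraproduct estimates of Li~\cite{Li2008}, and it
follows from Lemma \ref{classical} by Bony's decomposition~\cite{Bony}.

\begin{lemma}\label{para}
Let $(k_j)$ and $(n_j)$ be monotone sequences of integers, indexed by a
finite interval of $\Z$, and suppose that $(k_j)$ takes each value $O(1)$
times. If $u_j\in L^2$ has spectrum in $S_{k_j}$, then
\[
\Big\|\sum_ju_j\,P_{n_j}g\Big\|_1\lesssim
\Big(\sum_j\|u_j\|_2^2\Big)^{1/2}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
After splitting the indices into $O(1)$ progressions, and reversing their
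order if necessary, we may assume that $k_{j+1}\ge k_j+3$. Then
$u=\sum_ju_j$ satisfies $\|u\|_2^2=\sum_j\|u_j\|_2^2$ and
\begin{equation}\label{block}
\sum_{j_1\le j\le j_2}u_j=P_{k_{j_2}+1}u-P_{k_{j_1}-2}u .
\end{equation}
Write
\[
P_{n_j}g=P_{\min(n_j,\,k_j-3)}\,g+\sum_{k_j-2\le l\le n_j}D_lg .
\]
Lemma \ref{classical} bounds the contribution of the first term, and the
Cauchy--Schwarz inequality bounds that of the terms with $l\le k_j+3$. What
remains is
\[
\sum_lD_lg\sum_{j:\ k_j\le l-4,\ n_j\ge l}u_j .
\]
By monotonicity the inner sum runs over an interval of indices. By
\eqref{block} it equals $P_{l'}u-P_{l''}u$ for some $l',l''\le l-3$. Two
applications of Lemma \ref{classical}, with $w_l=D_lg$, finish the proof.
\end{proof}

\section{The main estimates}\label{main-estimates}

Let $\rho$ be a smooth real function supported in $1/2\le|t|\le2$. For $j>L$
put
\begin{align*}
T_j(f,g)(x)&=\int f(x-t)g(x-\gamma(t))\,2^j\rho(2^jt)\dd t\\
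&=\int f(x-2^{-j}t)\,g(x-2^{-l_j}q_j(t))\,\rho(t)\dd t .
\end{align*}

\begin{proposition}\label{decay}
If $L$ is large, then for $j>L$, $0<h\le1$ and $f,g\in L^2(\R)$,
\[
\|T_j(\delta_{2^{-j}h}f,\,g)\|_1+\|T_j(f,\,\delta_{2^{-l_j}h}g)\|_1
\lesssim h^{1/80}\|f\|_2\|g\|_2 .
\]
\end{proposition}

By splitting $\rho$ in two, we may assume that it is supported in $I$, where
$I$ is $(1/4,4)$ or $(-4,-1/4)$. The inequality is invariant under dilations
in $x$. So, writing $q=q_j$, we may replace $T_j$ by
\[
T(f,g)(x)=\int f(x-at)\,g(x-bq(t))\,\rho(t)\dd t
\]
and the two differences by $\delta_{ah}$ and $\delta_{bh}$, where
\[
(a,b)=(1,2^{j-l_j})\ \text{ in Case I},\qquad
(a,b)=(2^{l_j-j},1)\ \text{ in Case II}.
\]
By Lemma \ref{scales}(iii), the one of $a,b$ that is not $1$ is as small as
we wish once $L$ is large.

The proof has three parts. We estimate a linear oscillatory integral
operator, deduce an $L^4\times L^4\to L^2$ bound for $T$, and then change
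the exponents.

\subsection{Part 1: A linear operator}

For $t<u$ in $I$ put
\[
s=u-t,\qquad v=q(u)-q(t),\qquad\Delta=q'(u)-q'(t).
\]
Since $|q''|\asymp1$, we have $|\Delta|\asymp s$. For fixed $s$, the
variable $t$ runs over an interval, on which $v$ is strictly monotone.
Therefore $(t,u)\mapsto(s,v)$ is a $C^3$ diffeomorphism onto a bounded open
set $\Omega$, and each section $\{v:(s,v)\in\Omega\}$ is an interval. We
regard $t$, $u$ and $\Delta$ as functions on $\Omega$. Then
$\mathrm{d}s\dd v=|\Delta|\dd t\dd u$ and
\begin{equation}\label{fields}
\partial_s=-\frac{q'(u)\partial_t+q'(t)\partial_u}{\Delta},\qquad
\partial_v=\frac{\partial_t+\partial_u}{\Delta}.
\end{equation}

Let $\psi(s,v)=at-bq(t)$. By \eqref{fields},
$\psi_s=(bq'(t)-a)q'(u)/\Delta$ and
\[
\psi_{sv}=\frac{q'(t)q'(u)}{\Delta^3}
\left(a\Big[\frac{q''}{q'}\Big]_t^u
-b\,q'(t)q'(u)\Big[\frac{q''}{q'^2}\Big]_t^u\right),
\]
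where $[w]_t^u=w(u)-w(t)$. Both brackets are $O(s)$. By Lemma
\ref{scales}(iii), the first has modulus $\gtrsim s$ in Case I, where $a=1$
and $b$ is small. The second has modulus $\gtrsim s$ in Case II, where $b=1$
and $a$ is small. So in both cases
\begin{equation}\label{hessian}
|\psi_{sv}|\asymp s^{-2}\gtrsim1\quad\text{on }\Omega .
\end{equation}
This is the only use of \eqref{hyp2}.

Let $0<\sigma\le1$ be a parameter. For $\tau\in\R$ define
\[
\omega(s,v)=\big(1-\theta(s/\sigma)\big)\frac{\rho(t)\rho(u)}{|\Delta|},
\qquad K_\tau(s,v)=\omega(s,v)\,e(\tau\psi(s,v)).
\]
These are $C^1$ functions with compact support in
$\Omega\cap\{s\ge\sigma\}$, and we extend them by zero to $\R^2$. On
$\Omega\cap\{s\ge\sigma\}$ we have $|\Delta|\gtrsim\sigma$, so by
\eqref{fields} each derivative costs at most a factor $\sigma^{-2}$:
\begin{equation}\label{crude}
|\omega|+|\nabla\psi|\lesssim\sigma^{-1},\qquad
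|\nabla\omega|\lesssim\sigma^{-3},\qquad
|\psi_{ssv}|\lesssim\sigma^{-5}.
\end{equation}

\begin{lemma}\label{kernel}
For all $\tau\in\R$ and all $z\in\R^2$ with $0<|z|\le1$,
\[
\|K_\tau-K_\tau(\cdot-z)\|_{\op}\lesssim\sigma^{-3}|z|^{1/5}.
\]
\end{lemma}

\begin{proof}
By \eqref{crude}, $|\nabla K_\tau|\lesssim\sigma^{-3}(1+|\tau|)$. The
difference is supported in a fixed square, so its operator norm is
$O(\sigma^{-3}(1+|\tau|)|z|)$. This is enough if $|\tau|\le|z|^{-4/5}$.
Translating a kernel does not change its operator norm, so for larger
$|\tau|$ it suffices to prove
\begin{equation}\label{hormander}
\|K_\tau\|_{\op}\lesssim\sigma^{-3}|\tau|^{-1/4}.
\end{equation}
For $v\ne v'$ consider
\[
\mathcal K(v,v')=\int K_\tau(s,v)\overline{K_\tau(s,v')}\dd s
=\int W(s)\,e(\tau\Phi(s))\dd s,
\]
where $W(s)=\omega(s,v)\omega(s,v')$ and $\Phi(s)=\psi(s,v)-\psi(s,v')$. If
$s$ is in the support of $W$, then the segment from $(s,v)$ to $(s,v')$ lies
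in $\Omega\cap\{s\ge\sigma\}$. Hence \eqref{hessian} and \eqref{crude} give
\[
|\Phi'|\gtrsim|v-v'|,\quad|\Phi''|\lesssim\sigma^{-5}|v-v'|,\quad
|W|\lesssim\sigma^{-2},\quad|W'|\lesssim\sigma^{-4}
\]
on the support of $W$. One integration by parts yields
$|\mathcal K|\lesssim\sigma^{-7}(|\tau||v-v'|)^{-1}$. Taking the geometric
mean with the trivial bound $|\mathcal K|\lesssim\sigma^{-2}$, we get
\[
|\mathcal K(v,v')|\lesssim\sigma^{-9/2}|\tau|^{-1/2}|v-v'|^{-1/2}.
\]
As $v$ and $v'$ stay in a bounded interval, Schur's test gives
$\|K_\tau\|_{\op}^2=\|\mathcal K\|_{\op}\lesssim\sigma^{-9/2}|\tau|^{-1/2}$.
This implies \eqref{hormander}.
\end{proof}

\subsection{Part 2: An $L^4\times L^4\to L^2$ estimate}

We claim that, for bounded $f,g$ with compact support,
\begin{equation}\label{L4}
\|T(\delta_{ah}f,g)\|_2+\|T(f,\delta_{bh}g)\|_2
\lesssim h^{1/40}\|f\|_4\|g\|_4 .
\end{equation}
Normalize $\|f\|_4=\|g\|_4=1$. Let $(F,G)$ be $(\delta_{ah}f,g)$ or
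$(f,\delta_{bh}g)$, and set
\[
A(x,s)=F(x)\overline{F(x-as)},\qquad B(x,v)=G(x)\overline{G(x-bv)} .
\]
The norms $\|A(\cdot,s)\|_2$ and $\|B(\cdot,v)\|_2$ are $O(1)$, uniformly in
$s$ and $v$. Expanding the square gives
\[
\|T(F,G)\|_2^2=2\operatorname{Re}\iint_{t<u}\int
A(x-at,s)\,B(x-bq(t),v)\dd x\;\rho(t)\rho(u)\dd t\dd u .
\]
Insert $1=\theta(s/\sigma)+(1-\theta(s/\sigma))$. The integral in $x$ is
$O(1)$, so the first term contributes $O(\sigma)$. In the second term we
pass to the coordinates $(s,v)$ and apply Parseval's identity in $x$. With
hats denoting Fourier transforms in the first variable, we obtain
\[
\|T(F,G)\|_2^2\lesssim\sigma+|\Lambda|,\qquad
\Lambda=\iiint\widehat A(-\tau,s)\,\widehat B(\tau,v)\,K_\tau(s,v)
\dd s\dd v\dd\tau .
\]

Suppose that $F=\delta_{ah}f$. Then $A(x,s)=A_0(x,s)-A_0(x,s+h)$ with
$A_0(x,s)=F(x)\overline{f(x-as)}$, and again $\|A_0(\cdot,s)\|_2\lesssim1$.
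A translation in $s$ moves the difference onto the kernel:
\[
\Lambda=\iiint\widehat{A_0}(-\tau,s)\,\widehat B(\tau,v)\,
\big(K_\tau(s,v)-K_\tau(s-h,v)\big)\dd s\dd v\dd\tau .
\]
These kernels are supported in a fixed square $[-R,R]^2$. By Lemma
\ref{kernel}, the Cauchy--Schwarz inequality in $\tau$ and Plancherel's
theorem,
\[
|\Lambda|\lesssim\sigma^{-3}h^{1/5}
\|A_0\|_{L^2(\R\times[-R,R])}\|B\|_{L^2(\R\times[-R,R])}
\lesssim\sigma^{-3}h^{1/5}.
\]
If instead $G=\delta_{bh}g$, then $B(x,v)=B_0(x,v)-B_0(x,v+h)$ with
$B_0(x,v)=G(x)\overline{g(x-bv)}$, and a translation in $v$ gives the same
bound. The choice $\sigma=h^{1/20}$ proves \eqref{L4}.

\subsection{Part 3: Conclusion}

Let $\mathcal B(f,g)$ denote $T(\delta_{ah}f,g)$ or $T(f,\delta_{bh}g)$.
Since $|a-bq'|\asymp1$ on $I$, the map $(x,t)\mapsto(x-at,\,x-bq(t))$ is
injective on $\R\times I$, with Jacobian of modulus $\asymp1$. Hence
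\begin{equation}\label{L1}
\|\mathcal B(f,g)\|_1\lesssim\|f\|_1\|g\|_1 .
\end{equation}
The values of $\mathcal B(f,g)$ on a unit interval $J$ depend only on the
values of $f$ and $g$ on a concentric interval $J^*$ of length $O(1)$. By
the Cauchy--Schwarz inequality in the sum over $J=[n,n+1]$, $n\in\Z$, it is
enough to show that $\|\mathcal B(f,g)\|_{L^1(J)}\lesssim h^{1/80}$ when
$f,g$ are supported in $J^*$ and $\|f\|_2=\|g\|_2=1$.

For $\lambda>0$ write $f=f_1+f_2$ with $f_1=f1_{\{|f|\le\lambda\}}$. Then
\[
\|f_1\|_4\le\lambda^{1/2},\qquad\|f_2\|_1\le\lambda^{-1},\qquad
\|f_1\|_1\le\|f\|_1\lesssim1 .
\]
Split $g$ in the same way. Applying \eqref{L4} to $\mathcal B(f_1,g_1)$, and
\eqref{L1} to $\mathcal B(f_1,g_2)$ and $\mathcal B(f_2,g)$, we find
\[
\|\mathcal B(f,g)\|_{L^1(J)}\lesssim h^{1/40}\lambda+\lambda^{-1}.
\]
Taking $\lambda=h^{-1/80}$ proves Proposition \ref{decay}. We now fix $L$.

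\section{Estimate of $\sum_j\|E_j(f,g)\|_1$}\label{sum}

We subtract from each factor in $T_j$ its average at the corresponding
scale:
\[
E_j(f,g)(x)=\int\big[f(x-2^{-j}t)-P_jf(x)\big]
\big[g(x-2^{-l_j}q_j(t))-P_{l_j}g(x)\big]\rho(t)\dd t .
\]
Multiplying out gives
\begin{equation}\label{split}
T_j(f,g)=E_j(f,g)+U_jf\cdot P_{l_j}g+P_jf\cdot V_jg
-\Big(\int\rho\Big)P_jf\cdot P_{l_j}g,
\end{equation}
where $U_jf=T_j(f,1)$ and $V_jg=T_j(1,g)$. The operators $U_j$ and $V_j$
have the multipliers $\int e(-yt)\rho(t)\dd t$ with $y=2^{-j}\xi$, and
$\int e(-yq_j(t))\rho(t)\dd t$ with $y=2^{-l_j}\xi$. Both integrals are
$O(|y|^{-1})$ by one integration by parts, and both equal
$\int\rho+O(|y|)$. Therefore, if $m\ge0$ or if $\int\rho=0$,
\begin{equation}\label{UV}
\begin{aligned}
\|U_jD_{j+m}f\|_2&\lesssim2^{-|m|}\|D_{j+m}f\|_2,\\
\|V_jD_{l_j+m}g\|_2&\lesssim2^{-|m|}\|D_{l_j+m}g\|_2 .
\end{aligned}
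\end{equation}

\begin{proposition}\label{error}
For $f,g\in L^2(\R)$,
\[
\sum_{j>L}\|E_j(f,g)\|_1\lesssim\|f\|_2\|g\|_2 .
\]
\end{proposition}

\begin{proof}
Let $F=D_{j+m}f$ and $G=D_{l_j+n}g$, where $m,n\in\Z$. We first show that
\begin{equation}\label{piece}
\|E_j(F,G)\|_1\lesssim2^{-|m|/80}\|F\|_2\|G\|_2 .
\end{equation}
If $m\le2$, Plancherel's theorem gives
$\|F(\cdot-2^{-j}t)-P_jF\|_2\lesssim2^m\|F\|_2$ for $|t|\le2$. Then
\eqref{piece} follows from the Cauchy--Schwarz inequality in $x$.

If $m>2$, then $P_jF=0$, so $E_j(F,G)=T_j(F,G)-U_jF\cdot P_{l_j}G$. The last
term is controlled by \eqref{UV}. Let $h=2^{-m-2}$. For $\xi\in S_{j+m}$ we
have $1/8\le|2^{-j}h\xi|\le1/2$, and so $|1-e(-2^{-j}h\xi)|\ge1/2$. Thus
$F=\delta_{2^{-j}h}F_0$ for some $F_0$ with $\|F_0\|_2\le2\|F\|_2$, and
Proposition \ref{decay} controls $T_j(F,G)$. This proves \eqref{piece}.

The same argument, applied to the second factor, gives \eqref{piece} with
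$|n|$ in place of $|m|$. Each $E_j$ is continuous from $L^2\times L^2$ to
$L^1$, so we may expand $f$ and $g$ and use the geometric mean of the two
bounds:
\[
\sum_{j>L}\|E_j(f,g)\|_1\lesssim\sum_{m,n\in\Z}2^{-(|m|+|n|)/160}
\sum_{j>L}\|D_{j+m}f\|_2\|D_{l_j+n}g\|_2 .
\]
The inner sum is $O(\|f\|_2\|g\|_2)$ by the Cauchy--Schwarz inequality,
Plancherel's theorem and Lemma \ref{scales}(i).
\end{proof}

\section{Proof of Theorem \ref{main-theorem}}\label{proof-main}

Take $\rho(t)=(\theta(t)-\theta(2t))/t$. This function is odd, so
$\int\rho=0$, and
\[
\sum_{L<j\le N}2^j\rho(2^jt)=\frac{\theta(2^{L+1}t)-\theta(2^{N+1}t)}{t}.
\]
By Lemma \ref{scales}(iv) and the evenness of $\theta$, for every $x$,
\begin{align*}
H_\Gamma(f,g)(x)&=\int_{-1}^1f(x-t)g(x-\gamma(t))
\frac{1-\theta(2^{L+1}t)}{t}\dd t\\
&\quad+\lim_{N\to\infty}\sum_{L<j\le N}T_j(f,g)(x).
\end{align*}
The first term has a bounded kernel, so its $L^1$ norm is
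$O(\|f\|_2\|g\|_2)$ by the Cauchy--Schwarz inequality in $x$. By Fatou's
lemma it remains to bound the partial sums in $L^1$, uniformly in $N$.
According to \eqref{split}, they equal
\[
\sum_{L<j\le N}E_j(f,g)+\sum_{L<j\le N}U_jf\cdot P_{l_j}g
+\sum_{L<j\le N}V_jg\cdot P_jf .
\]

The first sum is bounded by Proposition \ref{error}. In the second, expand
$f=\sum_mD_{j+m}f$. For fixed $m$, the function $U_jD_{j+m}f$ has spectrum
in $S_{j+m}$. Lemma \ref{para} with $k_j=j+m$ and $n_j=l_j$, together with
\eqref{UV}, gives
\[
\Big\|\sum_{L<j\le N}U_jD_{j+m}f\cdot P_{l_j}g\Big\|_1
\lesssim2^{-|m|}\|f\|_2\|g\|_2 .
\]
In the third, expand $g=\sum_mD_{l_j+m}g$. Lemma \ref{para} with
$k_j=l_j+m$ and $n_j=j$ gives
\[
\Big\|\sum_{L<j\le N}V_jD_{l_j+m}g\cdot P_jf\Big\|_1
\lesssim2^{-|m|}\|f\|_2\|g\|_2 .
\]
In both applications the hypotheses on the sequences hold by Lemma
\ref{scales}(i). Summing over $m\in\Z$ completes the proof. \qed

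\section{The bilinear maximal functions}\label{maximal}

To prove Theorem \ref{max-theorem} we may assume that $f,g\ge0$. Take a
smooth $\rho\ge0$ that is supported in $[1/2,2]$ and equals $1$ on
$[3/4,3/2]$. If $\epsilon\le2^{-L-1}$, then $(0,\epsilon)$ is covered by the
intervals $2^{-j}[3/4,3/2]$ with $2^{-j}<2\epsilon$, and all of these have
$j>L$. Hence
\[
M_\Gamma(f,g)(x)\lesssim\int_0^1f(x-t)g(x-\gamma(t))\dd t
+\sup_{j>L}T_j(f,g)(x),
\]
where the integral accounts for $\epsilon>2^{-L-1}$. The $L^1$ norm of the
integral is at most $\|f\|_2\|g\|_2$. We have $|U_jf|+|P_jf|\lesssim Mf$.
The substitution $y=q_j(t)$ and Lemma \ref{scales}(ii) show that also
$|V_jg|+|P_{l_j}g|\lesssim Mg$. So \eqref{split} yields
\[
\sup_{j>L}T_j(f,g)\lesssim\sum_{j>L}|E_j(f,g)|+Mf\cdot Mg .
\]
Proposition \ref{error}, which does not require $\int\rho=0$, and the
Hardy--Littlewood maximal theorem bound the $L^1$ norm of the right side by
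$O(\|f\|_2\|g\|_2)$. \qed

\begin{thebibliography}{99}

\bibitem{Bony}
Bony, J.-M., \emph{Calcul symbolique et propagation des singularit\'es pour
les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{Bourgain}
Bourgain, J., \emph{A nonlinear version of Roth's theorem for sets of
positive density in the real line}, J. Anal. Math. \textbf{50} (1988),
169--181.

\bibitem{Christ}
Christ, M., \emph{On trilinear oscillatory integral inequalities and related
topics}, arXiv:2007.12753.

\bibitem{CDR}
Christ, M., Durcik, P., and Roos, J., \emph{Trilinear smoothing inequalities
and a variant of the triangular Hilbert transform}, Adv. Math. \textbf{390}
(2021), 107863.

\bibitem{CNSW}
Christ, M., Nagel, A., Stein, E. M., and Wainger, S., \emph{Singular and
maximal Radon transforms: analysis and geometry}, Ann. of Math. (2)
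\textbf{150} (1999), 489--577.

\bibitem{CM}
Coifman, R. R. and Meyer, Y., \emph{Au del\`a des op\'erateurs
pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{DLS}
Dong, D., Li, X., and Sawin, W., \emph{Improved estimates for polynomial
Roth type theorems in finite fields}, J. Anal. Math. \textbf{141} (2020),
689--705.

\bibitem{DFR}
Durcik, P., Fraccaroli, M., and Roos, J., \emph{A curved three-dimensional
simplex Hilbert transform}, arXiv:2610.24850.

\bibitem{DR}
Durcik, P. and Roos, J., \emph{A new proof of an inequality of Bourgain},
arXiv preprint (2022).

\bibitem{GL}
Gaitan, A. and Lie, V., \emph{The boundedness of the (sub)bilinear maximal
function along ``non-flat'' smooth curves}, arXiv:1903.11002.

\bibitem{GIT}
Greenleaf, A., Iosevich, A., and Taylor, K., \emph{On $k$-point
configuration sets with nonempty interior}, Mathematika \textbf{68} (2022),
163--190.

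\bibitem{GLZ}
Guo, J., Li, X., and Zhan, G., \emph{Boundedness of multilinear Hilbert
transforms along moment curves}, arXiv:2609.07513.

\bibitem{GX}
Guo, J. and Xiao, L., \emph{Bilinear Hilbert transforms associated to plane
curves}, arXiv:1403.5353; J. Geom. Anal. \textbf{26} (2016), 967--995.

\bibitem{HLY}
Han, R., Lacey, M. T., and Yang, F., \emph{A polynomial Roth theorem for
corners in finite fields}, arXiv:2012.11686.

\bibitem{Hormander}
H\"ormander, L., \emph{Oscillatory integrals and multipliers on $FL^p$},
Ark. Mat. \textbf{11} (1973), 1--11.

\bibitem{HL}
Hsu, M. and Lin, F. Y.-H., \emph{Smoothing inequalities for corner-type
bilinear averages: geometric characterization and applications},
arXiv:2410.15791.

\bibitem{KMPWW}
Kosz, D., Mirek, M., Peluse, S., Wan, R., and Wright, J., \emph{The
multilinear circle method and a question of Bergelson}, arXiv preprint
(2024).

\bibitem{LT97}
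Lacey, M. and Thiele, C., \emph{$L^p$ estimates on the bilinear Hilbert
transform for $2<p<\infty$}, Ann. of Math. (2) \textbf{146} (1997),
693--724.

\bibitem{LT99}
\bysame, \emph{On Calder\'on's conjecture}, Ann. of Math. (2) \textbf{149}
(1999), 475--496.

\bibitem{Li2008}
Li, X., \emph{Uniform estimates for some paraproducts}, New York J. Math.
\textbf{14} (2008), 145--192.

\bibitem{Li2013}
\bysame, \emph{Bilinear Hilbert transforms along curves, I: the monomial
case}, Anal. PDE \textbf{6} (2013), 197--220.

\bibitem{LiXiao}
Li, X. and Xiao, L., \emph{Uniform estimates for bilinear Hilbert transforms
and bilinear maximal functions associated to polynomials}, Amer. J. Math.
\textbf{138} (2016), 907--962.

\bibitem{Lie2015}
Lie, V., \emph{On the boundedness of the bilinear Hilbert transform along
``non-flat'' smooth curves}, Amer. J. Math. \textbf{137} (2015), 313--363.

\bibitem{Lie2018}
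\bysame, \emph{On the boundedness of the bilinear Hilbert transform along
``non-flat'' smooth curves. The Banach triangle case ($L^r$,
$1\le r<\infty$)}, arXiv:1512.09356.

\bibitem{Pham}
Pham, M.-Q., \emph{On Falconer type functions and the distance set problem},
arXiv preprint (2025).

\bibitem{RSZ}
Raz, O. E., Sharir, M., and de Zeeuw, F., \emph{Polynomials vanishing on
Cartesian products: the Elekes--Szab\'o theorem revisited}, Duke Math. J.
\textbf{165} (2016), 3517--3566.

\bibitem{Stein}
Stein, E. M., \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality,
and Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

\bibitem{SW}
Stein, E. M. and Wainger, S., \emph{Problems in harmonic analysis related to
curvature}, Bull. Amer. Math. Soc. \textbf{84} (1978), 1239--1295.

\end{thebibliography}
\end{document}
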